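\documentclass[11pt, oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\title[Partial Selmer groups as the cohomology of a complex]{Partial Bloch--Kato Selmer groups of $B$-pairs as the cohomology of a complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fB}{\mathbf{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\LT}{\mathrm{LT}}
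\newcommand{\Bdr}{\fB_{\dR}}
\newcommand{\BP}{\mathcal{BP}_E^{J,\mathbf{n}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\id}{\operatorname{id}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\begin{document}

\begin{abstract}
We give a short proof of Steingart's theorem that Ding's partial Selmer groups are part of a delta functor which has an Euler--Poincaré formula and a Tate duality, and which specialises to the analytic cohomology of Lubin--Tate $(\varphi,\Gamma)$-modules. The delta functor comes from an explicit subcomplex of the Galois cochains. The analytic comparison in degree two is reduced to degree one by adjoining a logarithm.
\end{abstract}
\maketitle

\section*{Introduction}
Let $K$ be a finite extension of $\QQ_p$ with normal closure $E$, and put $\Sigma_K=\Hom_{\QQ_p}(K,E)$. The de Rham part of an $E$-$B$-pair $W$ has one component $W_{\dR,\sigma}$ for each $\sigma\in\Sigma_K$, so one can impose the de Rham condition at a subset $J\subseteq\Sigma_K$ only. This led Ding \cite{Din17} to the variant
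$$H^1_{g,J}(W):=\ker\Big[H^1(G_K,W)\to\prod_{\sigma\in J}H^1(G_K,W_{\dR,\sigma})\Big]$$
of the Bloch--Kato group $H^1_g$.

Fix $\mathbf n=(n_\sigma)\in\NN_0^J$, and write $\BP$ for the category of $E$-$B$-pairs that are de Rham at each $\sigma\in J$, with Hodge--Tate weights in $[-n_\sigma,0]$. Consider the characters $\delta=\prod_{\sigma\in J}\sigma^{n_\sigma+1}$ and $\chi_D=\chi_{cyc}/\delta$ of $K^\times$. In \cite{Ste25} Steingart sets
$$H^0_{g,J}(W):=H^0(G_K,W),\qquad H^2_{g,J}(W):=H^2(G_K,W(\delta)),$$
and $H^i_{g,J}(W):=0$ for $i>2$. His main result is the following.

\begin{introtheorem}\label{thm:main}
Let $W\in\BP$.
\begin{enumerate}[(i)]
\item $H^1_{g,J}(W)=\Ext_{\BP}(B_E,W)$.
\item The functors $H^i_{g,J}$ form a delta functor on $\BP$.
\item $H^2_{g,J}(B(\chi_D))=H^2(G_K,B(\chi_{cyc}))\cong E$.
\item $\sum_{i=0}^2(-1)^i\dim_EH^i_{g,J}(W)=-\rank(W)([K:\QQ_p]-\abs J)$.
\item The $B$-pair $W^*(\chi_D)$ lies in $\BP$, and there are canonical perfect pairings
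$$H^i_{g,J}(W)\times H^{2-i}_{g,J}(W^*(\chi_D))\to E.$$
\item If $J=\emptyset$, then $H^i_{g,J}(W)=H^i(G_K,W)$.
\item If $K=E$, $J=\Sigma_K\setminus\{\sigma_0\}$ and $\mathbf n=0$, then $H^i_{g,J}(W)\cong H^i_{an}(M(W))$ for all $i$. Here $M(W)$ is the $K$-analytic Lubin--Tate $(\varphi,\Gamma)$-module over the Robba ring that corresponds to $W$.
\end{enumerate}
\end{introtheorem}

The theorem has since been applied to Lubin--Tate Iwasawa theory in \cite{SS26}. The only proof we are aware of is the original one. It constructs the connecting maps by hand and checks exactness term by term. Its duality in degree one uses the cohomology of rank one $B$-pairs and a dimension count. For (vii) it proves a second duality theorem on the analytic side, by means of the residue pairing, and matches the two dualising objects.

The proof given here needs none of these steps. We keep those Galois cochains of $W$ whose $W^+_{\dR,\sigma}$-components, for $\sigma\in J$, are invariant in degree $0$ and zero in higher degrees. They form a complex $\cC_J(W)$ which is exact in $W$ and has cohomology $H^i_{g,J}(W)$. This gives (ii) and (iv). It also exhibits $H^1_{g,J}(W)$ and $H^1_{g,J}(W^*(\chi_D))$ as the images of a linear map and of its transpose, which gives (v). For (vii) we show by linear algebra that both versions of $H^2$ are killed by adjoining a logarithm. Both are then the cokernel of the same map of extension groups. The existence of a complex computing $H^i_{g,J}$, and of a filtration of $\mathbf R\Gamma(G_K,W)$ inducing the subgroups $H^1_{g,J}(W)$, was left open in \cite{Ste25}; see Remark \ref{rem:filtration}.

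We use no result proved in \cite{Ste25} or \cite{Din17}. The background results that we quote are stated in Sections \ref{sec:prelim}, \ref{sec:LT} and \ref{sec:ancoh}, and they underlie the original proof as well. The description of $H^1_{g,J}(W)$ as an image, which we reprove, is due to Ding. The adjunction \eqref{eq:adjoint}, the treatment of degrees $0$ and $1$ in (vii), and the use of $M/(\Psi-1)$ in degree $2$ appear in \cite{Ste25}. Imposing local conditions on cochains is the idea behind Selmer complexes \cite{Nek06}; for syntomic and prismatic descriptions of the classical Bloch--Kato groups see \cite{Hau26,DZ26}. The argument with transposes is the familiar one for parabolic cohomology. Comparing delta functors by effacement goes back to Grothendieck \cite{Gro57}, and our logarithm is modelled on Fontaine's $\log t$ \cite{Fon04}.

\section{Preliminaries}\label{sec:prelim}

\subsection{$B$-pairs}
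Our reference is \cite{Nak09}. An \textbf{$E$-$B$-pair} $W$ consists of a finite free $E\otimes_{\QQ_p}\fB_e$-module $W_e$ with a continuous semilinear $G_K$-action, and a $G_K$-stable $E\otimes_{\QQ_p}\Bdr^+$-lattice $W_{\dR}^+$ in $W_{\dR}=\Bdr\otimes_{\fB_e}W_e$. A sequence of $B$-pairs is \textbf{exact} if it is so on both components. We write $B_E$ for the trivial object and $B(\rho)$ for the rank one object attached to a continuous character $\rho\colon K^\times\to E^\times$. We put $W(\rho)=W\otimes B(\rho)$ and $W(1)=W(\chi_{cyc})$.

The isomorphism $K\otimes_{\QQ_p}E\cong\prod_{\sigma\in\Sigma_K}E$ splits $W_{\dR}^{(+)}$ into $G_K$-stable factors $W^{(+)}_{\dR,\sigma}$. We abbreviate
$$W_J^+:=\prod_{\sigma\in J}W^+_{\dR,\sigma},\qquad W_J:=\prod_{\sigma\in J}W_{\dR,\sigma}.$$

\begin{defn}
We call $W$ \textbf{de Rham at $\sigma$} if $\dim_EH^0(G_K,W_{\dR,\sigma})=\rank(W)$. We call it \textbf{Hodge--Tate at $\sigma$} if the semilinear $\CC_p$-representation $W^+_{\dR,\sigma}/tW^+_{\dR,\sigma}$ is a direct sum of twists $\CC_p(k)$. The integers $k$ that occur are the \textbf{weights} at $\sigma$.
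\end{defn}

As usual, de Rham implies Hodge--Tate, and both properties pass to duals and tensor products. A short exact sequence in $\BP$ is a short exact sequence of $B$-pairs whose three terms lie in $\BP$. Extension groups and delta functors on $\BP$ refer to these sequences.

\subsection{Galois cohomology}
Let $C^\bullet(G_K,-)$ denote continuous cochains. The groups $H^i(W)=H^i(G_K,W)$ are the cohomology of the complex $\cC(W)$ given by
\begin{gather*}
\cC^i(W)=C^i(G_K,W_e)\oplus C^i(G_K,W_{\dR}^+)\oplus C^{i-1}(G_K,W_{\dR}),\\
d(a,b,c)=(da,\,db,\,a-b-dc).
\end{gather*}
The map defining $H^1_{g,J}(W)$ is induced by $(a,b,c)\mapsto b$.

\begin{thm}[Liu, Nakamura]\label{thm:LN}
Let $W$ be an $E$-$B$-pair.
\begin{enumerate}[(i)]
\item $H^0(W)=\Hom(B_E,W)$ and $H^1(W)=\Ext(B_E,W)$. The class of an extension is the image of $1\in H^0(B_E)$ under the connecting map.
\item The $H^i(W)$ are finite-dimensional and vanish for $i>2$. Their Euler characteristic is $-[K:\QQ_p]\rank(W)$.
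\item The cup products $H^i(W)\times H^{2-i}(W^*(1))\to H^2(B_E(1))\cong E$ are perfect.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[\S2.1]{Nak09} and \cite[Appendix]{Nak13}, which builds on \cite{Liu08}.
\end{proof}

\begin{thm}[Tate]\label{thm:Tate}
If $k\neq0$, then $H^i(G_K,\CC_p(k))=0$ for all $i\geq0$.
\end{thm}
\begin{proof}
See \cite[\S3]{Tat67} and \cite[Proposition 3.2]{IZ99}.
\end{proof}

\section{Partial Selmer complexes}

\subsection{Twisting by $\delta$}
By the description of $B(\delta)$ in \cite[Lemma 2.12]{Nak09}, the twist $W(\delta)$ is the subobject of $W$ obtained by replacing $W^+_{\dR,\sigma}$ with $t^{n_\sigma+1}W^+_{\dR,\sigma}$ for $\sigma\in J$. The module $W_e$ and the lattices at $\sigma\notin J$ stay the same.

\begin{lem}\label{lem:acyclic}
Suppose that $W$ is Hodge--Tate with weights in $[-n_\sigma,0]$ at each $\sigma\in J$.
\begin{enumerate}[(i)]
\item $H^i(G_K,W(\delta)_J^+)=0$ for all $i$.
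\item The map $H^i(G_K,W_J^+)\to H^i(G_K,W_J)$ is bijective for $i=0$ and injective for $i=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\sigma\in J$ and $L=W^+_{\dR,\sigma}$. The quotient $t^jL/t^{j+1}L$ is a sum of twists $\CC_p(k)$ with $j-n_\sigma\le k\le j$. By Theorem \ref{thm:Tate} it has no cohomology if $j>n_\sigma$ or $j<0$.

Continuous cochains lift from $t^jL/t^{j+1}L$ to $t^jL$, since $\Bdr^+\to\CC_p$ has a continuous section. So for $j>n_\sigma$ a cocycle with values in $t^jL$ can be moved into $t^{j+1}L$ by the coboundary of a cochain with values in $t^jL$. On iterating, the sum of these cochains converges $t$-adically, which proves (i). The vanishing for $j<0$ shows that $L[1/t]/L$ has no non-zero invariants, which proves (ii).
\end{proof}

\subsection{The complex}
For any $E$-$B$-pair $W$ we have a surjective map of complexes
$$\operatorname{pr}\colon\cC(W)\to C^\bullet(G_K,W_J^+),\qquad(a,b,c)\mapsto(b_\sigma)_{\sigma\in J}.$$
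We regard $D_J(W):=H^0(G_K,W_J^+)$ as a subcomplex of the target, placed in degree $0$.

\begin{defn}
The \textbf{partial Selmer complex} of $W$ is $\cC_J(W):=\operatorname{pr}^{-1}(D_J(W))$.
\end{defn}

With $\cK(W):=\ker(\operatorname{pr})$, the definition gives exact sequences of complexes
\begin{gather}
0\to\cC_J(W)\to\cC(W)\to C^\bullet(G_K,W_J^+)/D_J(W)\to0,\label{eq:A}\\
0\to\cK(W)\to\cC_J(W)\to D_J(W)[0]\to0.\label{eq:B}
\end{gather}

\begin{prop}\label{prop:complex}
For $W\in\BP$ and all $i$ we have, functorially in $W$,
$$H^i(\cK(W))=H^i(W(\delta))\quad\text{and}\quad H^i(\cC_J(W))=H^i_{g,J}(W).$$
Moreover, $H^1_{g,J}(W)$ is the image of $H^1(W(\delta))\to H^1(W)$.
\end{prop}
\begin{proof}
The complex $\cK(W)$ does not involve the lattices at $\sigma\in J$. Hence
$$\cK(W)=\cK(W(\delta))\subseteq\cC(W(\delta))\subseteq\cC(W),$$
and the first inclusion is a quasi-isomorphism by Lemma \ref{lem:acyclic}(i).

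The last term of \eqref{eq:A} has no $H^0$. Its $H^1$ is $H^1(G_K,W_J^+)$, which injects into $H^1(G_K,W_J)$ by Lemma \ref{lem:acyclic}(ii). Thus $H^i(\cC_J(W))=H^i_{g,J}(W)$ for $i=0,1$. By \eqref{eq:B}, the map $H^i(\cK(W))\to H^i(\cC_J(W))$ is bijective for $i\ge2$ and surjective for $i=1$. This gives the remaining assertions.
\end{proof}

\begin{rem}\label{rem:filtration}
The complex $\cC_J(W)$ does not depend on $\mathbf n$, so neither does $H^2_{g,J}(W)$. A chain $\emptyset=J_0\subseteq\dots\subseteq J_m=J$ gives a filtration
$$\cC(W)=\cC_{J_0}(W)\supseteq\dots\supseteq\cC_{J_m}(W),$$
which induces the flag of subgroups $H^1_{g,J_k}(W)$ on $H^1(W)$.
\end{rem}

\section{Selmer groups as delta functors}

\begin{proof}[Proof of Theorem \ref{thm:main}, (i)--(vi)]
Parts (iii) and (vi) follow from the definitions and Theorem \ref{thm:LN}.

\textit{Part (i).} Let $W'$ be an extension of $B_E$ by $W$, and let $\sigma\in J$. In the exact sequence
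$$0\to H^0(G_K,W_{\dR,\sigma})\to H^0(G_K,W'_{\dR,\sigma})\to E\to H^1(G_K,W_{\dR,\sigma}),$$
the element $1\in E$ is sent to the image of the class $[W']\in H^1(W)$. So $[W']\in H^1_{g,J}(W)$ if and only if $W'$ is de Rham at all $\sigma\in J$. In that case the weights of $W'$ are those of $W$ together with $0$, and therefore $W'\in\BP$.

\textit{Parts (ii) and (iv).} By Lemma \ref{lem:acyclic}(ii) we have $\dim_ED_J(W)=\abs J\rank(W)$. The left exact functor $D_J$ is therefore exact on $\BP$. The functor $\cK$ is also exact, since each component of a short exact sequence of $B$-pairs has a linear, hence continuous, splitting. By \eqref{eq:B} the functor $\cC_J$ is exact, so its cohomology is a delta functor. Taking Euler characteristics in \eqref{eq:B} gives
$$\sum_i(-1)^i\dim_EH^i_{g,J}(W)=-[K:\QQ_p]\rank(W)+\abs J\rank(W).$$

\textit{Part (v).} Put $W^D=W^*(\chi_D)$. It is de Rham at $\sigma\in J$, with weights $-n_\sigma-k$ where $k$ runs through the weights of $W$. Hence $W^D\in\BP$. We have
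$$W^D(\delta)=W^*(1)\quad\text{and}\quad W^D=W(\delta)^*(1),$$
so the cases $i=0$ and $i=2$ are Theorem \ref{thm:LN}(iii) for $W$ and for $W(\delta)$.

For $i=1$ the two groups are, by Proposition \ref{prop:complex}, the images of
$$u\colon H^1(W(\delta))\to H^1(W)\quad\text{and}\quad v\colon H^1(W^*(1))\to H^1(W(\delta)^*(1)).$$
The inclusions of $B$-pairs that induce $u$ and $v$ are the identity on $\fB_e$-components, so the second is the Tate dual of the first. Naturality of the cup product gives
\begin{equation}\label{eq:adjoint}
u(x)\cup y=x\cup v(y)\in E.
\end{equation}
Let $\langle u(x),v(y)\rangle$ be this common value. The left side shows that it depends on $x$ only through $u(x)$. By Theorem \ref{thm:LN}(iii) it also shows that the value vanishes for all $y$ only if $u(x)=0$. The right side shows the same for $v(y)$. So the pairing is well defined and perfect.
\end{proof}

\section{Analytic $(\varphi,\Gamma)$-modules}
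From now on $K=E$, $J=\Sigma_K\setminus\{\sigma_0\}$ and $\mathbf n=0$. We identify the coefficient field with $K$ through $\sigma_0$.

\subsection{Lubin--Tate $(\varphi,\Gamma)$-modules and analytic $B$-pairs}\label{sec:LT}
Fix a Lubin--Tate group over $\mathcal O_K$ with coordinate $T$ and logarithm $t_{\LT}$. Let $\Gamma$ be the Galois group of its torsion tower, and $\chi_{\LT}\colon\Gamma\cong\mathcal O_K^\times$ its character. Let $\cR$ be the Robba ring over $K$ in the variable $T$, with the Lubin--Tate actions of $\varphi$ and $\Gamma$.

A \textbf{$(\varphi,\Gamma)$-module} is a finite free $\cR$-module $M$ with commuting continuous semilinear actions of $\varphi$ and $\Gamma$ such that $\varphi(M)$ generates $M$. It is \textbf{analytic} if the action of $\operatorname{Lie}\Gamma=K$ is $K$-bilinear. We write $\Psi$ for the canonical left inverse of $\varphi$, and $\nabla$ for the element $1\in\operatorname{Lie}\Gamma$. On $\cR$ it acts as the derivation $t_{\LT}\,d/dt_{\LT}$. See \cite[\S1]{BF17} for these notions.

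A $B$-pair is \textbf{analytic} if it is Hodge--Tate of weight $0$ at all $\sigma\in J$. For such a $B$-pair Lemma \ref{lem:acyclic}(i) gives $H^0(G_K,W_J^+)=H^0(G_K,W_J^+/tW_J^+)$, so it is de Rham at all $\sigma\in J$. The analytic $B$-pairs are thus the objects of $\BP$.

\begin{thm}[Berger, Poyeton]\label{thm:equiv}
There is a $K$-linear equivalence $W\mapsto M(W)$ from analytic $B$-pairs to analytic $(\varphi,\Gamma)$-modules, with $M(B_E)=\cR$.
\end{thm}
\begin{proof}
See \cite[Theorem A]{Poy20}, which extends \cite[Theorem D]{Ber16}.
\end{proof}

In both categories kernels are the usual ones, and cokernels are quotients by the saturation of the image. The short exact sequences are therefore the kernel--cokernel pairs, so the equivalence and its inverse are exact.

\subsection{Analytic cohomology}\label{sec:ancoh}
Let $\cD$ be the algebra of $K$-valued locally $K$-analytic distributions on $\Gamma$. It acts functorially on analytic $(\varphi,\Gamma)$-modules \cite[Proposition 4.3.10]{SV26}. As in the proof of (vii) in \cite[\S4]{Ste25}, \textbf{analytic cohomology} means the delta functor
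$$H^i_{an}(M):=\Ext^i_{\cD[X]}(K,M),$$
where $X$ acts by $\Psi-1$ on $M$ and by $0$ on the trivial $\cD$-module $K$. Using $\varphi-1$ instead gives the same groups, see Remark \ref{rem:phi}.

\begin{thm}\label{thm:known}
Let $M$ be an analytic $(\varphi,\Gamma)$-module.
\begin{enumerate}[(i)]
\item There are functorial isomorphisms $H^0_{an}(M)\cong\Hom(\cR,M)$ and $H^1_{an}(M)\cong\Ext(\cR,M)$. The right-hand sides are formed in the category of analytic $(\varphi,\Gamma)$-modules.
\item The space $M/(\Psi-1)M$ is finite-dimensional over $K$.
\item The element $\nabla$ is not a zero divisor in $\cD$, and $\cD/\nabla\cD=\varprojlim_UK[\Gamma/U]$, where $U$ runs through the open subgroups of $\Gamma$.
\end{enumerate}
\end{thm}
\begin{proof}
For (i) see \cite[Theorem 4.2]{FX13} and \cite[Corollary 2.2.3]{BF17}. The cocycles used there are compared with the present definition in \cite[Corollary 4.2.7]{Ste22} and \cite[Remark 4.3]{Ste23}. For (ii) see \cite[proof of Lemma 5.7]{Ste24}. Part (iii) is the one-dimensional case of \cite[Proposition 3.1]{ST05}.
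\end{proof}

\begin{lem}\label{lem:koszul}
We have $H^i_{an}(M)=0$ for $i>2$, and $H^2_{an}(M)$ is functorially a direct summand of $M/(\Psi-1,\nabla)M$.
\end{lem}
\begin{proof}
The sequence $\nabla,X$ in $\cD[X]$ is regular. By the Koszul resolution, $\Ext^i_{\cD[X]}(\cD/\nabla\cD,M)$ vanishes for $i>2$ and equals $M/(\Psi-1,\nabla)M$ for $i=2$. The normalised Haar measure is an idempotent $e\in\cD/\nabla\cD$ which cuts out $K$ as a direct summand.
\end{proof}

\subsection{Adjoining a logarithm}
Let $\ell$ be a variable with $\varphi(\ell)=\ell$ and $\gamma(\ell)=\ell+\log\chi_{\LT}(\gamma)$ for $\gamma\in\Gamma$, so that $\nabla\ell=1$. For a $K$-vector space $V$ we write $V_N=\bigoplus_{i=0}^NV\ell^i$. If $M$ is an analytic $(\varphi,\Gamma)$-module, then
\begin{equation}\label{eq:log}
0\to M\to M_N\to M_N/M\to0
\end{equation}
is an exact sequence of analytic $(\varphi,\Gamma)$-modules. The operator $\Psi$ acts on $M_N$ coefficientwise.

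\begin{lem}\label{lem:efface}
Let $M$ and $\omega$ be analytic $(\varphi,\Gamma)$-modules. For all large $N$:
\begin{enumerate}[(i)]
\item the map $M/(\Psi-1,\nabla)M\to M_N/(\Psi-1,\nabla)M_N$ is zero;
\item every morphism $f\colon M_N\to\omega$ vanishes on $M$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), let $V=M/(\Psi-1)M$, which is finite-dimensional by Theorem \ref{thm:known}(ii). We must show that $V\subseteq\nabla(V_N)$. For $N>\dim_KV$ we have $V=\nabla^NV\oplus\ker(\nabla^N)$. The first summand lies in $\nabla V$, and an element $v$ of the second satisfies
$$v=\nabla\Big(\sum_{i=1}^N(-\nabla)^{i-1}(v)\,\frac{\ell^i}{i!}\Big).$$

For (ii), let $F$ be the fraction field of $\cR$. The $F$-linear map
$$F_N\to F\otimes_{\cR}\Hom_{\cR}(M,\omega),\qquad\ell^i\mapsto\big[m\mapsto f(m\ell^i)\big],$$
commutes with $\nabla$. Its kernel is non-zero once $N\ge\rank(M)\rank(\omega)$. Let $P=\ell^k+a\ell^{k-1}+\cdots$ be a monic element of least degree in the kernel. Then $\nabla P$ lies in the kernel and has smaller degree, so $\nabla P=0$. If $k>0$ this gives $\nabla a=-k$, that is,
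$$da=-k\,dt_{\LT}/t_{\LT}$$
on some annulus $r\le\abs T<1$. This is impossible: the left side has no residues, whereas $t_{\LT}$ vanishes at the torsion points, and every such annulus contains some of them. Hence $P=1$, which says that $f(M)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (vii)]
Put $M=M(W)$. Through Theorem \ref{thm:equiv} we regard both $H^\bullet_{g,J}$ and $H^\bullet_{an}$ as delta functors on analytic $(\varphi,\Gamma)$-modules. In degrees $0$ and $1$ both are $\Hom(\cR,-)$ and $\Ext(\cR,-)$, by Theorems \ref{thm:LN}(i), \ref{thm:main}(i) and \ref{thm:known}(i). Both vanish in degrees above $2$.

For large $N$ the map $H^2(M)\to H^2(M_N)$ is zero in both theories. For $H^2_{an}$ this follows from Lemmas \ref{lem:koszul} and \ref{lem:efface}(i). For $H^2_{g,J}$ it follows from Lemma \ref{lem:efface}(ii) with $\omega=M(B(\chi_D))$, because by (v) the space $H^2_{g,J}(W)$ is functorially dual to
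$$H^0(W^*(\chi_D))=\Hom(W,B(\chi_D))=\Hom(M,\omega).$$
The two long exact sequences attached to \eqref{eq:log} now give
$$H^2_{g,J}(W)\cong\operatorname{coker}\big[\Ext(\cR,M_N)\to\Ext(\cR,M_N/M)\big]\cong H^2_{an}(M).$$
Since \eqref{eq:log} is natural in $M$ and in $N$, this isomorphism is independent of $N$ and functorial in $W$.
\end{proof}

\begin{rem}\label{rem:phi}
The groups $H^i_{an}(M)$ do not change in any degree if $X$ acts by $\varphi-1$. Indeed, $(\id,-\Psi)$ maps the complex $[M\xrightarrow{\varphi-1}M]$ onto $[M\xrightarrow{\Psi-1}M]$ with kernel $Y[-1]$, where $Y=M^{\Psi=0}$. So it suffices to see that all $\Ext^i_{\cD}(K,Y)$ vanish. As in Lemma \ref{lem:koszul}, the only groups to consider are $e(Y^{\nabla=0})\subseteq Y^\Gamma$ and $e(Y/\nabla Y)$. By \cite[Proposition 2.1.3]{BF17}, applied to the Fréchet pieces of $Y$, each class in the second group is the derivative at $1$ of a pro-analytic cocycle $\Gamma\to Y$. By \cite[Theorem 2.2.2]{BF17}, such cocycles are coboundaries and $Y^\Gamma=0$. Hence both groups vanish.
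\end{rem}

\end{document}
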